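\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dvh}{\operatorname{div}_h}
\newcommand{\nh}{\nabla_h}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[Compressible primitive equations with vertical diffusion]{Rough data and large global solutions for the non-isentropic compressible primitive equations with vertical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional non-isentropic compressible primitive equations without gravity, with heat conducted only in the vertical direction. Klein, Li, Liu, and Titi proved local well-posedness for velocity, specific volume, and pressure in $H^3\times H^2\times H^3$. We extend their theorem to $H^r\times H^s\times H^{s+1}$ with $\frac32<s\le2$ and $1+\frac s2<r\le s+1$, and show that norm inflation occurs when $r<1+\frac s2$. We then prove that the solution is global, and converges exponentially to an equilibrium, for a class of data in which the density variation, the vertical shear, and the kinetic energy can be arbitrarily large. More generally, every solution that remains bounded converges to an equilibrium, and so do all nearby solutions.
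\end{abstract}

\maketitle

\section{Introduction}

In large scale models of the atmosphere, the vertical momentum equation of a compressible gas is replaced by the hydrostatic balance. This gives the compressible primitive equations \cite{LTW}. We consider them for an ideal gas without gravity and without horizontal heat conduction:
\begin{equation}\label{CPE}
\begin{cases}
\dt\rho+\dvh(\rho v)+\dz(\rho w)=0,\\
\dt(\rho v)+\dvh(\rho v\otimes v)+\dz(\rho wv)+\nh p=Lv,\\
\dz p=0,\qquad p=R\rho\theta,\\
\dt p+v\cdot\nh p+\gamma p(\dvh v+\dz w)=(\gamma-1)(\kappa\dz^2\theta+Q).
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the horizontal and vertical velocities $v$ and $w$, the pressure $p$, and the temperature $\theta$. The subscript $h$ refers to $x_h=(x,y)$, and
\begin{gather*}
L=\mu\Delta+(\mu+\lambda)\nh\dvh,\\
Q=Q(\nabla v)=\tfrac\mu2|\nh v+\nh^\top v|^2+\lambda(\dvh v)^2+\mu|\dz v|^2.
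\end{gather*}
We assume $\gamma>1$ and $\mu,\mu+\lambda,\kappa,R>0$, so that $Q\ge0$. The domain is $\mathcal O=\T^2\times(0,1)$, where $\T^2=\mathbb R^2/\mathbb Z^2$, and the boundary conditions are
\begin{equation}\label{BC}
\dz v=0,\quad w=0,\quad\dz\theta=0\qquad\text{at }z=0,1.
\end{equation}

The incompressible primitive equations are globally well-posed for large data by the work of Cao and Titi \cite{CT07}, even with only vertical heat diffusion \cite{CT12}. For barotropic compressible flows, local strong solutions were constructed by Liu and Titi \cite{LT21}, and global ones in perturbative regimes in \cite{LT20,HIRZ}. Recent work treats large strong solutions in two dimensions \cite{HJMZ} and weak solutions in three \cite{HM}.

Much less is known when the entropy varies. Klein, Li, Liu, and Titi \cite{KLLT} proved that \eqref{CPE}--\eqref{BC} is locally well-posed for $(v_0,1/\rho_0,p_0)\in H^3\times H^2\times H^3$. Z\"ochling \cite{Z} studied a different system, with gravity and with heat conduction in all directions. He solved it on any prescribed finite time interval for $H^3$ perturbations of an isothermal equilibrium, with a smallness condition depending on the interval. We know of no global result for \eqref{CPE}, even for small data. One difficulty is that nothing damps horizontal variations of the temperature: every state with $v=0$, constant $p$, and $\rho=\rho(x_h)$ is an equilibrium. The purpose of this paper is to weaken the regularity required in \cite{KLLT} and to continue the solutions for all time for a class of large data.

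We use the reformulation derived in \cite{KLLT}. Write
\[
\bar f=\int_0^1f\,dz,\qquad\tilde f=f-\bar f,\qquad If=\int_0^z\tilde f\,dz',\qquad\sigma=\frac1\rho,\qquad\nu=\frac{(\gamma-1)\kappa}{\gamma R}.
\]
The fluctuation of the last equation in \eqref{CPE} determines $w$:
\begin{equation}\label{w}
w=\nu\dz\sigma+W,\qquad W=-I\phi,\qquad\phi=\dvh\tilde v+\frac{\tilde v\cdot\nh p-(\gamma-1)\tilde Q}{\gamma p}.
\end{equation}
The remaining equations form a system for $U=(v,\sigma,p)$:
\begin{align}
\dt v+v\cdot\nh v+w\dz v+\sigma\nh p&=\sigma Lv,\label{Ev}\\
\dt\sigma+v\cdot\nh\sigma+w\dz\sigma&=\nu\sigma\dz^2\sigma+\sigma(\dvh v-\phi),\label{Es}\\
\dt p+\bar v\cdot\nh p+\gamma p\dvh\bar v&=(\gamma-1)\bar Q.\label{Ep}
\end{align}
For $\frac32<b<\frac72$, even reflection identifies the functions in $H^b(\mathcal O)$ that satisfy the Neumann condition with the functions in $H^b(\T^3)$ that are even in $z$, where $\T^3=\T^2\times(\mathbb R/2\mathbb Z)$. We therefore work on $\T^3$. It is always understood that $v$ and $\sigma$ are even in $z$, that $p$ is independent of $z$, and that $\sigma,p>0$. Then \eqref{BC} holds automatically.

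We now fix some notation. The measure on $\T^3$ is normalized, $\av f=\int f$, and $\|\cdot\|_q$ is the $L^q$ norm. We put $\Lambda=(1-\Delta)^{1/2}$ and denote the $H^b$ norm by $|f|_b=\|\Lambda^bf\|_2$. Constants may depend on the physical coefficients and the Sobolev indices without mention. A pair $(r,s)$ is \emph{admissible} if
\begin{equation}\label{adm}
\tfrac32<s\le2,\qquad 1+\tfrac s2<r\le s+1.
\end{equation}
In particular $r>s$. The size of $U$ is measured by
\[
\cN_{r,s}(U)=|v|_r+|\sigma|_s+|p|_{s+1}+\|1/\sigma\|_\infty+\|1/p\|_\infty,\qquad\cN_s=\cN_{s+1,s}.
\]
For each admissible pair with $r<s+1$ we fix $\iota\in(0,\frac12)$ and $\alpha$ such that
\begin{equation}\label{ab}
\alpha>\frac{s+1-r}2,\qquad\alpha+\beta<\frac12,\qquad\text{where }\beta:=\alpha\,\frac{(2+\iota-r)_+}{s+1-r}\le\alpha.
\end{equation}
This is possible because \eqref{adm} gives $s+1-r+(2-r)_+<1$. If $r=s+1$, we take $\alpha=\beta=0$ and $\iota=\frac14$. An \emph{$(r,s)$-solution} on $[0,T]$ is a solution $U\in C([0,T];H^r\times H^s\times H^{s+1})$ of \eqref{w}--\eqref{Ep} for which
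\begin{align*}
Y(T):={}&\sup_{0<t\le T}\big(|v|_r^2+t^{2\alpha}|v|_{s+1}^2+|\sigma|_s^2+|p|_{s+1}^2\big)\\
&+\int_0^T\big(|v|_{r+1}^2+t^{2\alpha}|v|_{s+2}^2+|\dz\sigma|_s^2\big)dt<\infty.
\end{align*}
An $(s+1,s)$-solution is called an \emph{$s$-solution}. It is also an $(r',s')$-solution for every admissible pair with $s'\le s$.

Our first result is the local theory. The case $(r,s)=(3,2)$ of (i) and (ii) is due to \cite{KLLT}.

\begin{theorem}\label{Tloc}
Let $(r,s)$ be admissible and $\cN_{r,s}(U_0)\le M$.
\begin{enumerate}
\item[(i)] There are $T_0\in(0,1]$ and $K_0,\vartheta>0$, depending only on $M$, such that \eqref{w}--\eqref{Ep} has a unique $(r,s)$-solution on $[0,T_0]$ with $U(0)=U_0$. It satisfies
\[
Y(T_0)\le K_0,\qquad\sigma,p\ge\frac1{2M},\qquad\|(\sigma,p)(t)-(\sigma_0,p_0)\|_\infty\le K_0t^\vartheta.
\]
\item[(ii)] If $\cN_{r,s}(U_0^n)\le M$ and $U_0^n\to U_0$ in $L^2$, then the solutions converge in $C([0,T_0];H^{r'}\times H^{s'}\times H^{s'+1})$ for all $r'<r$ and $s'<s$.
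\item[(iii)] If the maximal existence time $T^*$ is finite, then $\cN_{r',s'}(U(t))\to\infty$ as $t\uparrow T^*$ for every admissible pair with $s'\le s$.
\end{enumerate}
\end{theorem}

Thus data in $H^{7/4+}\times H^{3/2+}\times H^{5/2+}$ suffice. The second result gives global solutions. The limiting velocity and pressure are dictated by the conservation laws:
\[
v_\infty=\frac{\av{\rho_0v_0}}{\av{\rho_0}},\qquad p_\infty=\av{p_0}+\frac{\gamma-1}2\av{\rho_0|v_0-v_\infty|^2}.
\]

\begin{theorem}\label{Tglob}
Let $(r,s)$ be admissible. For every $M$ there are $\varepsilon,c,C>0$ with the following property. If $\cN_{r,s}(U_0)\le M$ and
\begin{equation}\label{small}
\|\nh v_0\|_2+\|\nh p_0\|_2+\|\dz v_0\|_2\|\nh\sigma_0\|_2\le\varepsilon,
\end{equation}
then the solution is global, and there is a positive $\sigma_\infty\in H^s(\T^2)$ such that
\begin{equation}\label{G}
\begin{gathered}
\cN_{r,s}(U(t))\le C\qquad(t\ge0),\\
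|v-v_\infty|_{s+1}+|p-p_\infty|_{s+1}+\|\sigma-\sigma_\infty(x_h-tv_\infty)\|_\infty\le Ce^{-ct}\qquad(t\ge1).
\end{gathered}
\end{equation}
\end{theorem}

Condition \eqref{small} allows a completely arbitrary positive $\sigma_0\in H^s$ when $v_0$ and $p_0$ are close to constants. It also allows three-dimensional perturbations of arbitrary profiles $v_0(z)$, $\sigma_0(z)$ at any constant pressure, so neither the kinetic energy nor the Mach number needs to be small. Theorem \ref{Tglob} is deduced from the following stability result.

\begin{theorem}\label{Tstab}
Let $(r,s)$ be admissible and let $U^*$ be a maximal $(r,s)$-solution such that
\begin{equation}\label{bdd}
\limsup_{t\uparrow T^*}\cN_{r',s'}(U^*(t))<\infty\quad\text{for some admissible $(r',s')$ with $s'\le s$}.
\end{equation}
Then $T^*=\infty$. Moreover, for every $M$ there are $\varepsilon,c,C>0$ such that all data with $\cN_{r,s}(U_0)\le M$ and $\|U_0-U^*(0)\|_2\le\varepsilon$ generate global solutions satisfying \eqref{G}.
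\end{theorem}

Finally, the threshold $1+\frac s2$ in \eqref{adm} cannot be lowered.

\begin{theorem}\label{Tsharp}
Let $\frac32<s\le2$ and $r<1+\frac s2$. There are smooth data $(v_0^N,1,1)$ with $|v_0^N|_r\to0$ as $N\to\infty$, whose solutions exist on $[0,N^{-2}]$ and satisfy $|p^N(N^{-2})|_{s+1}\to\infty$.
\end{theorem}

The endpoint $r=1+\frac s2$ and the range $s\le\frac32$ are not treated. The number $\varepsilon$ in Theorem \ref{Tglob} comes from a compactness argument and is not explicit.

Let us comment on the proofs. Propagating $p\in H^{s+1}$ requires $v\in L^1_tH^{s+2}$, which is less than the $L^2_tH^{s+2}$ bound used in \cite{KLLT}. We obtain it with time weights, in the spirit of Hoff \cite{Hoff}. The worst term is the viscous heating. It enters $p$ and $w$ only through vertical integrals, for which two-dimensional product laws apply, and this produces the threshold $1+\frac s2$. From \cite{KLLT} we take the order of the estimates ($\sigma$ before $v$) and the space $H^1\times L^2\times H^1$ for differences, to which we add singular weights. For large times, the damping of $p$ is exhibited by an effective velocity, as in Hoff \cite{Hoff} and Haspot \cite{Haspot}, and by the classical multiplier $\nabla\Delta^{-1}(p-\av p)$ \cite{Lions}. Our higher order inequalities are linear in the top norms, which allows $\sigma$ to remain large. The principle that bounded solutions are stable is known for the incompressible \cite{PRST} and compressible \cite{HHW,HHW2} Navier--Stokes equations. To apply it, we show that solutions are bounded when the left side of \eqref{small} vanishes. For shear flows this rests on the exact identity \eqref{Lyap}.

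Section \ref{S2} contains the estimates for an approximate system, and Theorem \ref{Tloc} is proved in Section \ref{S3}. Section \ref{S4} is devoted to time-independent estimates, from which Theorems \ref{Tglob} and \ref{Tstab} follow in Section \ref{S5}. The calculus inequalities are proved in Appendix A, and Theorem \ref{Tsharp} in Appendix B.

\section{The approximate system}\label{S2}

\subsection{Some calculus inequalities}
On $\T^d$, $d=2,3$, we use the standard product and Kato--Ponce \cite{KP} estimates
\begin{align}
|fg|_b&\le C(\|f\|_\infty|g|_b+\|g\|_\infty|f|_b),&&b\ge0,\label{P1}\\
|fg|_b&\le C|f|_a|g|_b,&&a>\tfrac d2,\ 0\le b\le a,\label{P2}\\
\|[\Lambda^b,f]g\|_2&\le C(\|\nabla f\|_\infty|g|_{b-1}+|f|_b\|g\|_\infty),&&b\ge1.\label{P3}
\end{align}
We also use that $|1/f|_b\le C|f|_b$ for $b\ge0$, with $C$ depending on positive upper and lower bounds for $f$. The next proposition is proved in Appendix A.

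\begin{proposition}\label{Pcalc}
Let $\frac32<a\le s\le2$, $0\le b\le s$, $0<\vartheta<s-\frac32$, and $\iota,\eta>0$. Then
\begin{align}
\|[\Lambda^b,f]g\|_2&\le C|f|_s|g|_{b-\vartheta},\label{C1}\\
\|[\Lambda^s,f]\nabla g\|_2&\le C|f|_{a+1}|g|_s,\label{C2}\\
\|[\Lambda^s,f]g\|_2&\le\eta|g|_s+C_\eta|f|_s\|g\|_\infty,\label{C3}
\end{align}
where $C_\eta$ depends only on $\eta$ and on a bound for $f$ in some H\"older space of positive exponent. Moreover, if $fg$ and $v$ are even in $z$, then
\begin{align}
\|I(fg)\|_2&\le C|f|_{1+\iota}\|g\|_2,&|\overline{fg}|_1&\le C|f|_{1+\iota}|g|_1,\label{A1}\\
|IQ|_s&\le C|v|_{2+\iota}|v|_{s+1},&|\bar Q|_{s+1}&\le C|v|_{2+\iota}|v|_{s+2}.\label{A2}
\end{align}
\end{proposition}

\subsection{Basic energy inequalities}
Put $E_b(f)=\int(1-L)\Lambda^{b-1}f\cdot\Lambda^{b-1}f$. This quantity is equivalent to $|f|_b^2$.

\begin{proposition}\label{Pen}
Let $\frac32<a\le s\le2$. On a compact time interval, let $v\in L^2_tH^{s+1}$ and $\sigma\in L^\infty_tH^s$, with $\sigma\ge\underline\sigma>0$. Below, $c_0$ and $C_0$ depend only on $\underline\sigma$.
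\begin{enumerate}
\item[(i)] If $1\le b\le s+1$, $f\in L^2_tH^{b+1}$, and $\dt f-\sigma Lf=F\in L^2_tH^{b-1}$, then $f\in C_tH^b$ and
\begin{equation}\label{Lv}
\ddt E_b(f)+c_0|f|_{b+1}^2\le C_0\big(\|[\Lambda^{b-1},\sigma]Lf\|_2^2+|F|_{b-1}^2+\|\sigma\|_\infty^2|f|_{b-1}^2\big).
\end{equation}
\item[(ii)] If $\sigma$ solves \eqref{Es} with $\dz\sigma,W\in L^2_tH^s$ and $\phi\in L^1_tH^s$, then $\sigma\in C_tH^s$ and
\begin{equation}\label{Ls}
\begin{split}
\ddt|\sigma|_s^2+c_0|\dz\sigma|_s^2\le{}&C\big(\|\dz\sigma\|_\infty^2+\|W\|_\infty^2+|v|_{a+1}\big)|\sigma|_s^2\\
&+C|W|_s^2+2|\sigma|_s|\sigma(\dvh v-\phi)|_s,
\end{split}
\end{equation}
where $C$ depends only on $\underline\sigma$ and on a spatial H\"older bound for $\sigma$.
\item[(iii)] If $f\in L^\infty_tH^{s+1}(\T^2)$ and $\dt f+\bar v\cdot\nh f=H\in L^1_tH^{s+1}$, then $f\in C_tH^{s+1}$ and
\begin{equation}\label{Lp}
\ddt|f|_{s+1}^2\le C_0\big(\|\nabla v\|_\infty|f|_{s+1}+|v|_{s+1}\|\nh f\|_\infty\big)|f|_{s+1}+2(H,f)_{H^{s+1}}.
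\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), \eqref{P2} gives $\dt f\in L^2_tH^{b-1}$. This yields the continuity and justifies testing. The function $g=\Lambda^{b-1}f$ satisfies
\[
\dt g-\sigma Lg=[\Lambda^{b-1},\sigma]Lf+\Lambda^{b-1}F.
\]
Test with $g-Lg$, and use $\|Lg\|_2\ge\mu\|\Delta g\|_2$ and Young's inequality, to get \eqref{Lv}.

For (ii) and (iii) we need the following fact. If $f\in L^\infty_tL^2$ solves $\dt f+v\cdot\nh f=\dz g+h$, with $g,\dz f\in L^2_tL^2$ and $h\in L^1_tL^2$, then $f\in C_tL^2$ and
\begin{equation}\label{Fr}
\ddt\|f\|_2^2=\int\big(f^2\dvh v-2g\dz f+2hf\big).
\end{equation}
Indeed, $v\in L^1_tW^{1,\infty}$, so the commutator of $v\cdot\nh$ with a spatial mollifier, applied to $f$, tends to zero in $L^1_tL^2$ \cite[Lemma II.1]{DL}. The energy identity for the difference of two mollifications shows that they form a Cauchy family in $C_tL^2$, and \eqref{Fr} follows in the limit.

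In (ii), $f=\Lambda^s\sigma$ solves such an equation with
\begin{align*}
g&=\nu\sigma\dz f+\nu[\Lambda^s,\sigma]\dz\sigma,\\
h&=\Lambda^s\big(\sigma(\dvh v-\phi)-2\nu(\dz\sigma)^2-W\dz\sigma\big)-[\Lambda^s,v]\cdot\nh\sigma.
\end{align*}
Estimate the two commutators by \eqref{C3}, with $\eta=\underline\sigma/4$, and by \eqref{C2}. By \eqref{P1},
\[
|2\nu(\dz\sigma)^2+W\dz\sigma|_s\le C(\|\dz\sigma\|_\infty+\|W\|_\infty)|\dz\sigma|_s+C\|\dz\sigma\|_\infty|W|_s.
\]
Now \eqref{Fr} and Young's inequality give \eqref{Ls}. For (iii), apply \eqref{Fr} to $\Lambda^{s+1}f$ and use \eqref{P3}.
\end{proof}

\subsection{Uniform a priori estimates}
Write \eqref{w}--\eqref{Ep} as $\dt U=\mathcal F(U)$, and let $\Pi_n$ be the projection onto the frequencies $|\xi|\le n$. The approximate system is
\begin{equation}\label{Gal}
\dt U=\Pi_n\mathcal F(U),\qquad U(0)=\Pi_nU_0.
\end{equation}
It is a smooth ordinary differential equation as long as $\sigma,p>0$, and it preserves the symmetry in $z$. Inequalities \eqref{Lv}--\eqref{Lp} hold for its solutions, because the test functions used to derive them lie in the range of $\Pi_n$. If $\cN_{r,s}(U_0)\le M$, then $\Pi_n\sigma_0,\Pi_np_0\ge\frac3{4M}$ for large $n$. We consider only such $n$.

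\begin{proposition}\label{Papr}
There are $T_0\in(0,1]$ and $K$, depending only on $M$, such that the solution of \eqref{Gal} exists on $[0,T_0]$ and satisfies $Y(T_0)\le K$ and $\sigma,p\ge\frac1{2M}$.
\end{proposition}

\begin{proof}
Suppose that $Y(T)\le K$ and $\sigma,p\ge\frac1{2M}$ on $[0,T]$, where $T\le1$ and $K$ is to be chosen. In this proof $c_0,C_0$ depend only on $M$, while $C$ may depend on $K$. We write $o(1)$ for quantities that tend to zero with $T$, uniformly in $n$ and in the data, for fixed $M$ and $K$.

Put $m(t)=t^{-\alpha-\beta}$, so that $\int_0^Tm^2dt=o(1)$. By interpolation and \eqref{ab},
\begin{equation}\label{b1}
\|\nabla v\|_\infty+|v|_{s+1}\le Ct^{-\alpha},\qquad|v|_{2+\iota}\le Ct^{-\beta}.
\end{equation}
Since $p$ is independent of $z$,
\begin{equation}\label{Wf}
W=-I\dvh v-\frac{Iv\cdot\nh p-(\gamma-1)IQ}{\gamma p}.
\end{equation}
Hence \eqref{P2} and \eqref{A2} give
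\begin{equation}\label{b2}
|W|_s\le Cm,\qquad|\phi|_s\le Ct^{-2\alpha},\qquad\|\phi\|_2\le Ct^{-\alpha}.
\end{equation}
The equations and \eqref{A1} then yield $\|\dt\sigma\|_2\le C(m+|\dz\sigma|_s)$ and $|\dt p|_1\le Ct^{-2\beta}\le Cm$. Integrating in time and interpolating, we find, for some $\vartheta>0$,
\begin{equation}\label{b3}
\|\sigma(t)-\sigma(0)\|_2+|p(t)-p(0)|_1\le Ct^{1/2},\qquad\|(\sigma,p)(t)-(\sigma,p)(0)\|_\infty\le Ct^\vartheta.
\end{equation}

We first estimate $\sigma$. For $a\in(\frac32,s)$ we have $\|\dz\sigma\|_\infty\le C|\sigma|_s^{s-a}|\dz\sigma|_s^{1-(s-a)}$, so $\int_0^T\|\dz\sigma\|_\infty^2dt=o(1)$. By \eqref{b1} and \eqref{b2}, the other terms on the right of \eqref{Ls} also have integral $o(1)$. Thus
\begin{equation}\label{b4}
\sup_{t\le T}|\sigma|_s^2+\int_0^T|\dz\sigma|_s^2dt\le C_0+o(1).
\end{equation}
For the pressure, \eqref{P2} and \eqref{A2} give
\[
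|(\gamma-1)\bar Q-\gamma p\dvh\bar v|_{s+1}\le Cm\,t^\alpha|v|_{s+2},
\]
whose integral is $o(1)$. Therefore \eqref{Lp} implies $\sup_{t\le T}|p|_{s+1}^2\le C_0+o(1)$.

For the velocity, let $b\in\{r,s+1\}$ and $F=-v\cdot\nh v-w\dz v-\sigma\nh p$. By \eqref{P2} and \eqref{b2},
\begin{equation}\label{b5}
|F|_{b-1}\le C_0|\dz\sigma|_s|v|_b+Cm(1+|v|_b).
\end{equation}
By \eqref{C1} and interpolation, $\|[\Lambda^{b-1},\sigma]Lv\|_2\le\eta|v|_{b+1}+C_\eta|v|_b$ for any $\eta>0$. So \eqref{Lv} becomes
\begin{equation}\label{b6}
\ddt E_b(v)+c_0|v|_{b+1}^2\le C_0|\dz\sigma|_s^2E_b(v)+Cm^2(1+|v|_b^2).
\end{equation}
For $b=r$ the last term has integral $o(1)$. If $\zeta:=s+1-r>0$, we also use \eqref{b6} with $b=s+1$, multiplied by $t^{2\alpha}$. The last term again has integral $o(1)$. Since $\zeta<2\alpha<1$, the term produced by differentiating the weight satisfies
\[
\int_0^Tt^{2\alpha-1}|v|_{s+1}^2dt\le C\int_0^Tt^{2\alpha-1}|v|_{r+1}^{2\zeta}dt\le CT^{2\alpha-\zeta}=o(1).
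\]
Gr\"onwall's inequality and \eqref{b4} now give $Y(T)\le(C_0+o(1))e^{C_0+o(1)}$, where we may assume $C_0\ge2M^2$.

Take $K=2(C_0+1)e^{C_0+1}$. If $T_0$ is small and $T\le T_0$, then $Y(T)\le K/2$, and $\sigma,p\ge\frac5{8M}$ by \eqref{b3}. The conclusion follows by continuity in $T$.
\end{proof}

\section{Local well-posedness}\label{S3}

\subsection{Conditional energy estimates}
The next inequalities give the continuation criterion and are also the basis of the global theory. Put $\mu_1=2\mu+\lambda$ and
\[
q=p-\av p,\qquad B=\nh\Delta_h^{-1}q,\qquad u=v-B/\mu_1.
\]
Then $Lu=Lv-\nh p$ and $\dvh\bar v=\dvh\bar u+q/\mu_1$. For an index $a\in(\frac32,s]$, set
\[
\delta=|v|_{a+1}+|q|_{a+1},\qquad k=\delta+|v|_{a+2}^2+|\dz\sigma|_a^2,\qquad S=|\sigma|_s^2.
\]

\begin{proposition}\label{Ptame}
Let $\frac32<a\le s\le2$, and let $U$ be an $s$-solution with $\cN_a(U(t))\le K$ on a time interval. There is a functional $\cE$, equivalent to $|v|_{s+1}^2+|q|_{s+1}^2$, such that
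\begin{align}
\cE'+c\cE&\le Ck(\cE+S)+C\delta^2|\dz\sigma|_s^2,\label{T1}\\
S'+c|\dz\sigma|_s^2&\le CkS+C\cE+C(S\cE)^{1/2}.\label{T2}
\end{align}
All constants, including those in the equivalence, depend only on $K$.
\end{proposition}

\begin{proof}
Let $Z=|v|_{s+1}^2+|q|_{s+1}^2$. Note that $\delta\le C$, $S\ge c$, and $s<a+1$. From \eqref{P1} and \eqref{P2},
\begin{equation}\label{t0}
|\phi|_a+|W|_a+|\dt p|_a\le C\delta,\qquad|\phi|_s+|W|_s\le CZ^{1/2}.
\end{equation}
We have $\dt u-\sigma Lu=F$ with $F=-v\cdot\nh v-w\dz v-\dt B/\mu_1$. Since $|\dt B|_s\le C|\dt p|_a$,
\[
|F|_s\le C\delta+C(\delta+\|\dz\sigma\|_\infty)Z^{1/2}+C\delta|\dz\sigma|_s.
\]
Also $|u|_s\le C\delta$ and $\|Lu\|_\infty^2\le Ck$. Thus \eqref{Lv} and \eqref{C3} give
\begin{equation}\label{t1}
\ddt E_{s+1}(u)+c|u|_{s+2}^2\le Ck(Z+S)+C\delta^2|\dz\sigma|_s^2.
\end{equation}
The pressure equation reads
\[
\dt q+\bar v\cdot\nh q+\frac{\gamma\av p}{\mu_1}q=H-\av p',\qquad H=(\gamma-1)\bar Q-\gamma\av p\dvh\bar u-\gamma q\dvh\bar v.
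\]
By \eqref{P1} and $|v|_{s+2}\le|u|_{s+2}+C|q|_{s+1}$, we have $|H|_{s+1}\le C|u|_{s+2}+C\delta|q|_{s+1}$. As $q$ is orthogonal to constants, \eqref{Lp} yields
\begin{equation}\label{t2}
\ddt|q|_{s+1}^2+c|q|_{s+1}^2\le C|u|_{s+2}^2+C\delta Z.
\end{equation}
Take $\cE=E_{s+1}(u)+\eta|q|_{s+1}^2$ with $\eta$ small. Then \eqref{T1} follows from \eqref{t1} and \eqref{t2}. Finally, $|\sigma(\dvh v-\phi)|_s\le CZ^{1/2}+C\delta S^{1/2}$, so \eqref{T2} follows from \eqref{Ls} and \eqref{t0}.
\end{proof}

\subsection{Proof of Theorem \ref{Tloc}}
\emph{Existence.} By Proposition \ref{Papr} and its proof, the solutions of \eqref{Gal} satisfy $Y(T_0)\le K$, and their time derivatives are bounded in $L^2_tL^2$. By the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges in $C([0,T_0];H^{r'}\times H^{s'}\times H^{s'+1})$ for all $r'<r$ and $s'<s$. In addition, $\nabla v$ converges uniformly on $\T^3\times[\tau,T_0]$ for each $\tau>0$. We can thus pass to the limit in every term. The limit inherits the bound on $Y$, the lower bounds, and \eqref{b3}. Estimates \eqref{b1}, \eqref{b2}, and \eqref{b5} hold for it, so Proposition \ref{Pen} gives continuity in time. The same proposition shows that any $(r,s)$-solution is an $s$-solution after any positive time.

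\emph{Uniqueness.} Let $U_1,U_2$ be $(r,s)$-solutions with the same data. It suffices to consider $t\le1$. In this step, $v,\sigma,p,w,W,\phi$ denote the differences $v_1-v_2$, and so on. Put
\[
X=|v|_1^2+t^{-2\alpha}(\|\sigma\|_2^2+|p|_1^2),\qquad\ell=m+\sum_{i=1,2}\big(|\dz\sigma_i|_s+t^\alpha|v_i|_{s+2}\big)\in L^2_t.
\]
Both solutions satisfy \eqref{b1}--\eqref{b3}. In particular $\|w_i\|_\infty\le C\ell$, and $X(t)\to0$ as $t\to0$ because $\alpha<\frac12$. From \eqref{w}, \eqref{Wf}, \eqref{A1}, and $\|IQ(\nabla v_i)\|_\infty\le Cm$, we obtain
\begin{equation}\label{u1}
\|\phi\|_2\le Ct^{-\alpha}X^{1/2},\qquad\|W\|_2\le Ct^{-\beta}X^{1/2}.
\end{equation}
The differences satisfy
\begin{align*}
\dt v-\sigma_1Lv={}&\sigma Lv_2-v_1\cdot\nh v-v\cdot\nh v_2-w_1\dz v-w\dz v_2\\
&-\sigma_1\nh p-\sigma\nh p_2,\\
\dt\sigma+v_1\cdot\nh\sigma={}&\nu\sigma_1\dz^2\sigma+\nu\sigma\dz^2\sigma_2-v\cdot\nh\sigma_2-w_1\dz\sigma-w\dz\sigma_2\\
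&+\sigma_1(\dvh v-\phi)+\sigma(\dvh v_2-\phi_2),\\
\dt p+\bar v_1\cdot\nh p={}&-\bar v\cdot\nh p_2-\gamma p_1\dvh\bar v-\gamma p\dvh\bar v_2\\
&+(\gamma-1)\overline{Q(\nabla v_1)-Q(\nabla v_2)}.
\end{align*}
Since $\|\sigma Lv_2\|_2\le Ct^{-\alpha}\|\sigma\|_2\,t^\alpha|v_2|_{s+2}$, the right side of the first equation is bounded in $L^2$ by $C\ell X^{1/2}+Ct^{-\alpha}\|\dz\sigma\|_2$. By \eqref{Lv} with $b=1$,
\begin{equation}\label{u2}
\ddt E_1(v)+c|v|_2^2\le C\ell^2X+Ct^{-2\alpha}\|\dz\sigma\|_2^2.
\end{equation}
Test the second equation with $\sigma$, and integrate by parts in the transport term and in the two terms containing $\dz^2$. Using \eqref{u1} and $\|v\cdot\nh\sigma_2\|_2\le\|v\|_6\|\nh\sigma_2\|_3\le C|v|_1$, we get
\begin{equation}\label{u3}
\ddt\|\sigma\|_2^2+c\|\dz\sigma\|_2^2\le C\ell^2\|\sigma\|_2^2+C(\ell t^{-\beta}+t^{-\alpha})X^{1/2}\|\sigma\|_2.
\end{equation}
The $H^1$ estimate for the third equation, with \eqref{P2} and \eqref{A1}, gives
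\begin{equation}\label{u4}
\ddt|p|_1^2\le Ct^{-\alpha}|p|_1^2+Ct^{-\beta}|v|_2|p|_1.
\end{equation}
Multiply \eqref{u3} and \eqref{u4} by the nonincreasing weight $t^{-2\alpha}$. Their right sides are then bounded by $C\ell^2X$ and $C\ell^2X+Cm|v|_2X^{1/2}$, respectively. Together with \eqref{u2}, this gives, for $A$ large,
\[
\ddt\big(E_1(v)+At^{-2\alpha}\|\sigma\|_2^2+t^{-2\alpha}|p|_1^2\big)\le C\ell^2X.
\]
Apply Gr\"onwall's inequality on $[\tau,t]$ and let $\tau\to0$ to conclude that $X=0$.

\emph{Continuous dependence.} The compactness argument of the existence proof applies to any subsequence of the solutions in (ii), and uniqueness identifies the limit.

\emph{Continuation.} Suppose that $T^*<\infty$ and that $\cN_{r',s'}(U(t_j))$ is bounded for some sequence $t_j\uparrow T^*$. By (i), for large $j$ the solution coincides on $[t_j,T^*)$ with an $(r',s')$-solution that lives beyond $T^*$. Take $a=s'$. Then $\cN_a(U)$ is bounded and $k$ is integrable near $T^*$. For $A$ large, \eqref{T1} and \eqref{T2} give
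\begin{equation}\label{pers}
(\cE+AS)'\le C(1+k)(\cE+AS).
\end{equation}
Hence $\cN_s(U)$ is bounded near $T^*$, and (i) continues $U$ beyond $T^*$. This is a contradiction.\qed

\section{Time-independent estimates}\label{S4}

Solutions satisfy \eqref{CPE}, so they conserve $\av\rho$, $\av{\rho v}$, and $\av p+\frac{\gamma-1}2\av{\rho|v|^2}$. The system is invariant under the change of variables $x_h\mapsto x_h-tv_\infty$, $v\mapsto v-v_\infty$. In this section we use it to assume that $\av{\rho v}=0$. Then $\av\rho\av v=\av{\rho(\av v-v)}$, so that $|v|_1\le C\|\nabla v\|_2$ whenever $\rho$ has positive upper and lower bounds.

\subsection{Lower order estimates}

\begin{proposition}\label{Plow}
Under the assumptions of Proposition \ref{Ptame},
\begin{align}
\ddt\int\rho\ln(\sigma p^{1/\gamma})&\ge c\big(\|\nabla v\|_2^2+\|\dz\sigma\|_2^2\big),\label{ent}\\
\ddt\int\rho v\cdot B&\ge\tfrac12\|q\|_2^2-C\|\nabla v\|_2^2.\label{cross}
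\end{align}
Moreover, there is $\delta_0>0$ such that, if $\delta\le\delta_0$ on $[0,T]$, then
\begin{equation}\label{dec}
d(t):=\|v\|_2+\|q\|_2+\|\tilde\sigma\|_2\le Cd(0)e^{-ct}\qquad\text{on }[0,T].
\end{equation}
The constants $c,C,\delta_0$ depend only on $K$.
\end{proposition}

\begin{proof}
Equations \eqref{Es} and \eqref{Ep} give
\begin{equation}\label{enteq}
(\dt+v\cdot\nh+w\dz)\ln(\sigma p^{1/\gamma})=\nu\dz^2\sigma+\frac{(\gamma-1)Q}{\gamma p}.
\end{equation}
Multiply by $\rho$ and integrate. Since $\int\rho\dz^2\sigma=\int\rho^2(\dz\sigma)^2$, $Q\ge0$, and $\int Q\ge\mu\|\nabla v\|_2^2$, we obtain \eqref{ent}. As $B$ is independent of $z$, the momentum equation gives
\[
\ddt\int\rho v\cdot B=\|q\|_2^2-\mu_1\int q\dvh v+\int\rho v\otimes v:\nh B+\int\rho v\cdot\dt B.
\]
This implies \eqref{cross}, because $\|v\|_\infty\le C$ and $\|\dt B\|_2\le C\|\dt p\|_2\le C\|\nabla v\|_2$.

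Next, test the momentum equation with $v$ and \eqref{Ep} with $q/(\gamma\av p)$. The terms $\int q\dvh v$ cancel and $|\av p'|\le C\delta$, so
\begin{equation}\label{l1}
\ddt\Big(\frac12\int\rho|v|^2+\frac{\|q\|_2^2}{2\gamma\av p}\Big)+\mu\|\nabla v\|_2^2\le C\delta\big(\|q\|_2^2+\|\nabla v\|_2^2\big).
\end{equation}
By \eqref{w}, the continuity equation takes the form
\begin{equation}\label{rho}
\dt\rho+\dvh(\rho v)+\dz(\rho W)=\nu\dz^2\ln\rho.
\end{equation}
Test it with $\tilde\rho$. Since $|\rho v|_1+\|W\|_2\le C\|\nabla v\|_2$ and $\|\tilde\rho\|_2\le\|\dz\rho\|_2$, we find
\begin{equation}\label{l2}
\ddt\|\tilde\rho\|_2^2+c\|\tilde\rho\|_2^2\le C\|\nabla v\|_2^2.
\end{equation}
Note that $\|\tilde\sigma\|_2\le\|\sigma-1/\bar\rho\|_2\le C\|\tilde\rho\|_2$, and the same holds with $\rho$ and $\sigma$ exchanged. For small $\eta$, the functional
\[
\mathcal L=\frac12\int\rho|v|^2+\frac{\|q\|_2^2}{2\gamma\av p}+\eta\|\tilde\rho\|_2^2-\eta\int\rho v\cdot B
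\]
is therefore equivalent to $d^2$. Choose $\eta$ small and then $\delta_0$ small. By \eqref{cross}, \eqref{l1}, and \eqref{l2}, we have $\mathcal L'+c\mathcal L\le0$, which proves \eqref{dec}.
\end{proof}

\subsection{A priori estimates near the equilibria}
Put
\[
\mathcal D(U)=\|\nabla v\|_2+\|\nh p\|_2+\|\dz\sigma\|_2.
\]
It will matter that the smallness condition below depends only on a weaker norm than the one that is propagated.

\begin{proposition}\label{Pnear}
Let $\frac32<s_1\le s\le2$ and $M_1\ge1$. There are $\varepsilon_1,c,C>0$, depending only on $M_1$, with the following property. If $\cN_s(U_0)<\infty$, $\cN_{s_1}(U_0)\le M_1$, and $\mathcal D(U_0)\le\varepsilon_1$, then the $s$-solution is global. For all $t\ge0$ it satisfies $\cN_s(U(t))\le C\cN_s(U_0)$ and
\[
|v-v_\infty|_{s+1}+|p-p_\infty|_{s+1}+\|\sigma-\sigma_\infty(x_h-tv_\infty)\|_\infty\le C\cN_s(U_0)e^{-ct},
\]
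with a positive $\sigma_\infty\in H^s(\T^2)$.
\end{proposition}

\begin{proof}
Since $|v_\infty|\le\|v_0\|_\infty$, the reduction to $v_\infty=0$ changes the sizes only by a fixed factor. Fix $\frac32<a<b<s_1$ and $K=M_1+2$, and let $\delta_0$ be given by Proposition \ref{Plow}. Suppose that
\begin{equation}\label{boot}
\cN_b(U(t))\le K,\qquad\delta(t)\le\delta_0\qquad\text{on }[0,T].
\end{equation}
By interpolation, these inequalities hold strictly at $t=0$ if $\varepsilon_1$ is small. All constants below are independent of $T$ and of $\varepsilon_1\le1$.

By \eqref{dec}, $d(t)\le C\varepsilon_1e^{-ct}$. Theorem \ref{Tloc}(i), applied with the pair $(b+1,b)$ from each starting time, gives
\[
\int_{J_t}\big(|v|_{b+2}^2+|\dz\sigma|_b^2\big)dt'\le C,\qquad J_t=[t,t+1]\cap[0,T].
\]
Interpolate these bounds and \eqref{boot} with $\|v\|_2+\|q\|_2+|\dz\sigma|_{-1}\le d$. For some $\vartheta\in(0,1)$ and $c_1>0$, we obtain
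\begin{equation}\label{n1}
\delta(t)+\int_{J_t}k\,dt'\le C\varepsilon_1^\vartheta e^{-2c_1t}.
\end{equation}
We may assume $c_1\le c/2$, where $c$ is the constant in \eqref{T1}--\eqref{T2}.

Put $\Psi=Ae^{c_1t}\cE+S$. Since $(S\cE)^{1/2}\le e^{c_1t}\cE+e^{-c_1t}S$, Proposition \ref{Ptame} gives, for $A\ge1$,
\[
\Psi'+\Big(\frac{cA}2-C\Big)e^{c_1t}\cE+\big(c-CAe^{c_1t}\delta^2\big)|\dz\sigma|_s^2\le C\big(Ae^{c_1t}k+e^{-c_1t}\big)\Psi.
\]
Choose $A$ large, and then $\varepsilon_1$ small, so that both brackets on the left are nonnegative. By \eqref{n1}, the coefficient on the right has a bounded integral. Hence
\begin{equation}\label{n2}
e^{c_1t}\big(|v|_{s+1}^2+|q|_{s+1}^2\big)+|\sigma|_s^2\le C\cN_s(U_0)^2.
\end{equation}
The same argument proves \eqref{n2} with $s_1$ in place of $s$.

By \eqref{Es} and \eqref{t0}, $\|\dt\sigma\|_2+|\av p'|\le C(|\dz\sigma|_a+\delta)\le Ck^{1/2}$. Thus \eqref{n1} implies
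\begin{equation}\label{n3}
\int_t^T\big(\|\dt\sigma\|_2+|\av p'|\big)dt'\le C\varepsilon_1^{\vartheta/2}e^{-c_1t}.
\end{equation}
In particular $\|U(t)-U_0\|_2\le C\varepsilon_1^{\vartheta/2}$. Interpolation with \eqref{n2} at the index $s_1$ shows that $U(t)-U_0$ is small in $H^{b+1}\times H^b\times H^{b+1}$. So, for $\varepsilon_1$ small in terms of $M_1$, we have $\cN_b(U)\le M_1+1$ and $\delta\le\delta_0/2$ on $[0,T]$. By continuity \eqref{boot} holds on $[0,T^*)$, and $T^*=\infty$ by Theorem \ref{Tloc}(iii).

By \eqref{n3}, \eqref{boot}, and interpolation, $\sigma$ converges exponentially in $L^\infty$. The limit is at least $1/K$, belongs to $H^s$ by \eqref{n2}, and is independent of $z$ by \eqref{dec}. Conservation of energy gives $|\av p-p_\infty|\le C\|v\|_2^2$. The remaining assertions follow from \eqref{n2}.
\end{proof}

\subsection{Two families of large solutions}

\begin{proposition}\label{PA}
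If $v_0$ and $p_0$ are constant and $\sigma_0\in H^s$ is positive, then the maximal solution satisfies \eqref{bdd}.
\end{proposition}

\begin{proof}
We may take $v_0=0$. The system \eqref{Gal} preserves $v=0$ and $p=p_0$, and hence so does the solution. Then $\phi=W=0$, and \eqref{rho} reduces to $\dt\rho=\nu\dz^2\ln\rho$. For almost every $x_h$ this is a scalar equation on a circle. By the maximum principle $\min\rho_0\le\rho\le\max\rho_0$, so it is uniformly parabolic.

Fix $\tau\in(0,T^*)$. We use the classical interior estimates \cite{LSU}: if $A$ is smooth and positive on a compact interval, then a weak solution of $\dt\rho=\dz(A(\rho)\dz\rho)$ with values in that interval is smooth for $t>0$, and for $t\ge\tau$ each derivative is bounded in terms of $\tau$ and $A$ only. Thus $\dz\rho$ and $\dz^2\rho$ are bounded on $\T^3\times[\tau,T^*)$. Testing with $\tilde\rho$ at fixed $x_h$ gives $\|\tilde\rho(x_h,\cdot,t)\|_{L^2_z}\le Ce^{-ct}$. By interpolation in $z$,
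\begin{equation}\label{a1}
\|\dz\sigma(t)\|_\infty\le Ce^{-ct},\qquad\tau\le t<T^*.
\end{equation}

Let $f=\rho(x_h,\cdot,\cdot)-\rho(x_h',\cdot,\cdot)$. The corresponding difference of logarithms has the sign of $f$, so $\|f(t)\|_{L^1_z}$ is nonincreasing by Kato's inequality. Since $\rho(\tau)\in H^s\subset C^\vartheta$ for some $\vartheta>0$,
\[
\|f(t)\|_{L^\infty_z}^2\le C\|f(t)\|_{L^1_z}\|f(t)\|_{W^{1,\infty}_z}\le C|x_h-x_h'|^\vartheta.
\]
Therefore $\sigma(t)$ is bounded in $C^{\vartheta/2}(\T^3)$ on $[\tau,T^*)$. Now \eqref{Ls} gives $\ddt|\sigma|_s^2\le C\|\dz\sigma\|_\infty^2|\sigma|_s^2$, with $C$ independent of time. By \eqref{a1}, $|\sigma|_s$ is bounded.
\end{proof}

\begin{proposition}\label{PB}
If $\cN_{r,s}(U_0)<\infty$ and $U_0$ is independent of $x_h$, then the maximal solution satisfies \eqref{bdd}.
\end{proposition}

\begin{proof}
By uniqueness, $U$ is independent of $x_h$. Hence $v(\tau)\in H^{s+2}$ and $\sigma(\tau)\in H^{s+1}$ for almost every $\tau$. Fix such a $\tau$. By Theorem \ref{Tloc}(i) and (iii), $U$ is a $2$-solution on compact subintervals of $[\tau,T^*)$, which justifies the computations below. Constants may depend on $U(\tau)$ but not on $t\in[\tau,T^*)$.

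Put $g=\dz\sigma$, $h=\dz v$, and $\chi(t)=(\gamma-1)\mu/(\gamma p(t))$. The functions $g,h,w$ vanish at $z=0,1$. Since $p'=(\gamma-1)\mu\|h\|_2^2$, the pressure is nondecreasing, and it is bounded by conservation of energy. So $\chi'\le0$, and $\chi$ has positive upper and lower bounds. By \eqref{enteq}, $\sigma p^{1/\gamma}$ is a supersolution for $\dt+w\dz-\nu\sigma\dz^2$, whence $\sigma\ge c$.

We have $\dt\sigma+wg=\sigma\dz w$ and
\begin{equation}\label{s1}
\dz w=\nu\dz g+\chi\widetilde{|h|^2},\qquad\dt g+w\dz g=\sigma\dz^2w,\qquad\dt h+\dz(wh)=\mu\dz(\sigma\dz h).
\end{equation}
Test the last two equations with $\rho g$ and $2h$. Using $\dt\rho+\dz(\rho w)=0$, we get
\[
\frac12\ddt\int\rho g^2=-\int\dz w\,\dz g,\qquad\ddt\|h\|_2^2+2\mu\int\sigma|\dz h|^2=-\int\dz w\,\widetilde{|h|^2}.
\]
Multiply these identities by $\nu$ and $\chi$, respectively, and add them. By the first relation in \eqref{s1}, the right sides combine into $-\|\dz w\|_2^2$. Thus
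\begin{equation}\label{Lyap}
\ddt\Big(\frac\nu2\int\rho g^2+\chi\|h\|_2^2\Big)+2\mu\chi\int\sigma|\dz h|^2+\|\dz w\|_2^2=\chi'\|h\|_2^2\le0.
\end{equation}
Since $\int\rho g^2=4\|\dz\sqrt\sigma\|_2^2$ and $\min\sigma\le1/\av{\rho_0}$, it follows that $\sigma\le C$ and $\|g\|_2+\|h\|_2\le C$. Moreover,
\[
\nu\|\dz g\|_2\le\|\dz w\|_2+C\|h\|_2\|h\|_\infty\le\|\dz w\|_2+C\|\dz h\|_2.
\]
So \eqref{Lyap} shows that $\Gamma:=\|\dz w\|_2^2+\|\dz g\|_2^2+\|\dz h\|_2^2$ is integrable on $[\tau,T^*)$.

Finally, rewrite \eqref{s1} as
\[
\dt g-\nu\sigma\dz^2g=2\chi\sigma h\cdot\dz h-w\dz g,\qquad\dt h-\mu\sigma\dz^2h=(\mu g-w)\dz h-h\dz w.
\]
Test with $-\dz^2g$ and $-\dz^2h$, and use $\|f\|_\infty\le\|\dz f\|_2$ for $f=g,h,w$. This gives
\[
\ddt\big(\|\dz g\|_2^2+\|\dz h\|_2^2\big)\le C\Gamma\big(\|\dz g\|_2^2+\|\dz h\|_2^2\big).
\]
Hence $v$ and $\sigma$ are bounded in $H^2$, and \eqref{bdd} holds with the admissible pair $(2,\min\{s,\frac74\})$.
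\end{proof}

\section{Proof of the global results}\label{S5}

\begin{proof}[Proof of Theorem \ref{Tstab}]
Theorem \ref{Tloc}(iii) gives $T^*=\infty$. We may assume $M\ge\cN_{r,s}(U^*(0))$. Let $\tau\le1$ be the existence time that Theorem \ref{Tloc}(i) assigns to $M$. Apply that theorem with the pair $(r',s')$ from each starting time $t\ge\tau$. Its weighted estimate, together with \eqref{bdd}, shows that $\sup_{t\ge\tau}\cN_{s'}(U^*(t))<\infty$.

We may therefore integrate \eqref{ent} and \eqref{cross}, in the frame of zero momentum and with $a=s'$, to obtain
\[
\int_\tau^\infty\big(\|\nabla v^*\|_2^2+\|\dz\sigma^*\|_2^2+\|q^*\|_2^2\big)dt<\infty.
\]
As $\|\nh q^*\|_2^2\le C\|q^*\|_2$, this yields $\liminf_{t\to\infty}\mathcal D(U^*(t))=0$. Fix $s_1\in(\frac32,s')$, put
\[
M_1=1+\sup_{t\ge\tau}\cN_{s_1}(U^*(t)),
\]
and let $\varepsilon_1$ be given by Proposition \ref{Pnear}. Choose $t_*>1$ with $\mathcal D(U^*(t_*))<\varepsilon_1$.

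Suppose that the theorem is false. Then there are data $U_0^n\to U^*(0)$ in $L^2$, with $\cN_{r,s}(U_0^n)\le M$, whose solutions $U^n$ either are not global or violate \eqref{G} with $C=1/c=n$. Divide $[\tau,t_*]$ by points $\tau=t_0<\dots<t_J=t_*$ into intervals shorter than the existence time of $s_1$-solutions with data of size $M_1$. We claim that, for each $j$, the solutions $U^n$ exist up to $t_j$ for large $n$, that $\cN_s(U^n)$ is bounded on $[\tau,t_j]$ uniformly in $n$, and that $U^n(t_j)\to U^*(t_j)$ in $L^2$.

For $j=0$ this follows from Theorem \ref{Tloc}(i) and (ii). Assume it for some $j<J$. By interpolation, $U^n(t_j)\to U^*(t_j)$ in $H^{s_1+1}\times H^{s_1}\times H^{s_1+1}$, so $\cN_{s_1}(U^n(t_j))\le M_1$ for large $n$. Theorem \ref{Tloc} then gives existence and convergence in $L^2$ on $[t_j,t_{j+1}]$, along with uniform bounds for $\cN_{s_1}(U^n)$ and for $\int k\,dt$ with $a=s_1$. By \eqref{pers}, $\cN_s(U^n)$ is uniformly bounded on this interval. This proves the claim.

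Interpolating once more, we find $\cN_{s_1}(U^n(t_*))\le M_1$ and $\mathcal D(U^n(t_*))\le\varepsilon_1$ for large $n$. By Proposition \ref{Pnear}, these solutions are global and satisfy \eqref{G} with constants independent of $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tglob}]
If the theorem fails for some $M$, take counterexamples $U_0^n$ for $\varepsilon=c=1/n$ and $C=n$. A subsequence converges in $H^1\cap L^\infty$ to some $U_0^*$, with $\cN_{r,s}(U_0^*)\le M$ and
\[
\nh v_0^*=0,\qquad\nh p_0^*=0,\qquad\|\dz v_0^*\|_2\|\nh\sigma_0^*\|_2=0.
\]
Thus either $v_0^*$ and $p_0^*$ are constant, or $U_0^*$ is independent of $x_h$. By Proposition \ref{PA} or Proposition \ref{PB}, the solution with data $U_0^*$ satisfies \eqref{bdd}. Theorem \ref{Tstab} now shows that, for large $n$ in the subsequence, $U_0^n$ generates a global solution satisfying \eqref{G} with fixed constants. This contradicts the choice of $U_0^n$.
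\end{proof}

\section{Appendix A: proof of Proposition \ref{Pcalc}}

In this appendix $\av\xi=(1+|\xi|^2)^{1/2}$. The Fourier coefficient of $[\Lambda^b,f]g$ at $\xi$ is
\[
\sum_\zeta\big(\av\xi^b-\av\zeta^b\big)\hat f(\xi-\zeta)\hat g(\zeta).
\]
The factor in parentheses is bounded by $C\av{\xi-\zeta}\av\zeta^{b-1}$ if $|\xi-\zeta|\le|\zeta|/2$, and by $C\av{\xi-\zeta}^b$ otherwise. Consequently,
\begin{align*}
|\av\xi^b-\av\zeta^b|&\le C\av{\xi-\zeta}^\vartheta\av\zeta^{b-\vartheta}+C\av{\xi-\zeta}^s\av\zeta^{b-s},\\
|\av\xi^s-\av\zeta^s|\,|\zeta|&\le C\av{\xi-\zeta}\av\zeta^s+C\av{\xi-\zeta}^{a+1}\av\zeta^{s-a}.
\end{align*}
Apply Young's convolution inequality, placing $f$ in $\ell^1$ in the first terms and $g$ in $\ell^1$ in the second. Since $\|\av\cdot^j\hat f\|_{\ell^1}\le C|f|_{j'}$ for $j'>j+\frac32$, we obtain \eqref{C1} and \eqref{C2}.

For \eqref{C3}, suppose that $\|f\|_{C^\omega}\le H$ with $0<\omega<1$, and let $f_\epsilon$ be a mollification of $f$ at scale $\epsilon$. Apply \eqref{P1} to $f-f_\epsilon$ and \eqref{P3} to $f_\epsilon$. This gives
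\[
\|[\Lambda^s,f]g\|_2\le CH\epsilon^\omega|g|_s+C\epsilon^{-1}\|f\|_\infty|g|_{s-1}+C|f|_s\|g\|_\infty.
\]
Choose $\epsilon$ so that $CH\epsilon^\omega\le\eta/2$. Then use $|g|_{s-1}\le\eta'|g|_s+C_{\eta'}\|g\|_\infty$ with $\eta'$ small, together with $\|f\|_\infty\le\min\{H,C|f|_s\}$.

For the remaining estimates, let $F$ be even in $z$ and $j\ge0$. By Minkowski's inequality,
\[
|\bar F|_j+\sup_z\|IF(\cdot,z)\|_{H^j(\T^2)}\le C\int_0^1\|F(\cdot,z)\|_{H^j(\T^2)}dz.
\]
Apply \eqref{P2} or \eqref{P1} on $\T^2$ for fixed $z$, recall that $H^{1+\iota}(\T^2)\subset L^\infty$, and use the Cauchy--Schwarz inequality in $z$. This proves \eqref{A1}, the bound for $\bar Q$, and
\[
\|IQ\|_{L^2_zH^s(\T^2)}\le C|v|_{2+\iota}|v|_{s+1}.
\]
Finally, $|IQ|_s\le C\|IQ\|_{L^2_zH^s(\T^2)}+C|Q|_{s-1}$, and $|Q|_{s-1}\le C|v|_{s+1}|v|_s$ by \eqref{P2}. Since $s\le2$, this completes the proof of \eqref{A2}.\qed

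\section{Appendix B: proof of Theorem \ref{Tsharp}}

We show that the viscous heating of a concentrated vortex dominates the evolution of the pressure. For norm inflation driven by quadratic terms in the compressible Navier--Stokes equations, see Chen, Miao, and Zhang \cite{CMZ}.

Choose $r_1$ with $\max\{r,\frac74\}<r_1<1+\frac s2$, and then $s_1\in(\frac32,2r_1-2)$. The pair $(r_1,s_1)$ is admissible, and $r_1<2$. Let $V_0\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ be nonzero and divergence free, and let $V(\tau)=e^{\mu\tau\Delta_h}V_0$. Denote by $v^\flat$ the periodization of $N^{1-r_1}V(Nx_h,N^2t)$, and put $v_0^N=v^\flat(0)$. Then
\[
\dt v^\flat=Lv^\flat,\qquad|v^\flat(t)|_j\le CN^{j-r_1}\quad(j\ge0).
\]
In particular $|v_0^N|_r\to0$ and $|v_0^N|_{r_1}\le C$.

Apply Theorem \ref{Tloc} with the pair $(r_1,s_1)$. For large $N$, the solution with data $(v_0^N,1,1)$ exists on $J=[0,N^{-2}]$, and by part (iii) it is a $2$-solution there. Uniformly on $J$, as $N\to\infty$,
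\[
\|v\|_\infty+\|p\|_{W^{1,\infty}}\le C,\qquad\|\rho-1\|_\infty=o(1).
\]
The solution is independent of $z$, since \eqref{Gal} preserves this property, and so $w=0$. The difference $f=v-v^\flat$ vanishes initially and solves
\[
\rho(\dt f+v\cdot\nh f)-Lf=(1-\rho)\dt v^\flat-\rho v\cdot\nh v^\flat-\nh p.
\]
Testing with $f$ and using $r_1<2$, we obtain
\begin{equation}\label{i1}
\|f\|_{L^\infty(J;L^2)}+\|\nabla f\|_{L^2(J;L^2)}\le CN^{-2}\big(o(N^{2-r_1})+N^{1-r_1}+1\big)=o(N^{-r_1}).
\end{equation}
In particular $\|v\|_{L^2(J;H^1)}\le CN^{-r_1}$.

The function $G=\int_0^1Q(\nabla V)\,d\tau$ is a nonzero Schwartz function on $\mathbb R^2$, so it is not biharmonic. Choose $\varphi\in C_c^\infty(\mathbb R^2)$ with $(\gamma-1)\int G\,\Delta_h^2\varphi=1$, and let $\psi_N$ be the periodization of $(\Delta_h^2\varphi)(Nx_h)$. Then
\[
\av{\psi_N}=0,\qquad\|\psi_N\|_\infty\le C,\qquad\|\psi_N\|_2\le CN^{-1},\qquad|\psi_N|_{-s-1}\le CN^{-s-2}.
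\]
Test \eqref{Ep} with $\psi_N$ and integrate over $J$. The terms $v\cdot\nh p$ and $\gamma p\dvh v$ contribute $O(N^{-2-r_1})=o(N^{-2r_1})$. By \eqref{i1}, replacing $Q(\nabla v)$ with $Q(\nabla v^\flat)$ produces an error $o(N^{-2r_1})$. After rescaling, and using the rapid decay of $V$ to discard its other periodic copies, we arrive at
\[
\int p(N^{-2})\,\psi_N=(1+o(1))N^{-2r_1}.
\]
By duality, $|p(N^{-2})|_{s+1}\ge cN^{s+2-2r_1}$, which tends to infinity.\qed

\end{document}
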